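# A short proof of Givant's Group Frame Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Givant's Group Frame Theorem constructs a measurable set relation algebra from a compatible system of groups and quotient isomorphisms. We prove it in under a page, for arbitrary groups and index sets. The members of the algebra are described by an invariance condition that visibly passes to converses and compositions, so no product of atoms has to be computed. The same description gives the necessity of the frame conditions and Givant's formulas for the atoms. It also removes a hypothesis from two of his corollaries.

## 1. The theorem and its history

### Definitions

We write $R\mid S$ for relational composition (first $R$, then $S$), $R^\smile$ for converse, and $1$ for the identity of any group.

A *set relation algebra* with base $U$ and unit $E$, where $E$ is an equivalence relation on $U$, is a Boolean algebra of subsets of $E$ that contains $\mathrm{id}_U$ and is closed under converse and composition. An atom $p\subseteq \mathrm{id}_U$ is *measurable* if its square $p\mid E\mid p$ is a sum of functional elements, that is, of partial functions in the algebra. Its *measure* is the number of nonzero functional elements below the square. The algebra is *measurable* if $\mathrm{id}_U$ is a sum of measurable atoms.

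A *group pair* consists of pairwise disjoint groups $G_x$ $(x\in I)$, an equivalence relation $\mathcal E$ on $I$, and isomorphisms of quotient groups
$$\varphi_{xy}:G_x/H_{xy}\longrightarrow G_y/K_{xy}\qquad ((x,y)\in\mathcal E).$$
Indices $x,y,z$ that occur together always lie in one $\mathcal E$-class, and need not be distinct. Put
$$U=\bigcup_{x\in I}G_x,\qquad E=\bigcup_{(x,y)\in\mathcal E}G_x\times G_y .$$
For $f\in G_x$ define
$$R_{xy,f}=\{(u,v)\in G_x\times G_y:\ v\in\varphi_{xy}(ufH_{xy})\}.$$
This is the relation $R_{xy,\alpha}$ of [1], where $\alpha$ is the index of the coset $fH_{xy}$. Let $A$ be the set of all unions of these relations.

If $X$ is a union of cosets of $H_{xy}$, put $\varphi_{xy}[X]=\bigcup_{a\in X}\varphi_{xy}(aH_{xy})$, and use the same notation for $\varphi_{xy}^{-1}$. A triple $x,y,z$ determines normal subgroups
$$P=K_{xy}H_{yz},\qquad M=\varphi_{xy}^{-1}[P],\qquad N=\varphi_{yz}[P]$$
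of $G_y$, $G_x$, $G_z$ respectively. The rule $\hat\varphi(X)=\varphi[X]$ defines the induced isomorphisms
$$\hat\varphi_{xy}:G_x/M\to G_y/P,\qquad \hat\varphi_{yz}:G_y/P\to G_z/N.$$
If $H_{xz}\subseteq M$, it also defines $\hat\varphi_{xz}:G_x/M\to G_z/\varphi_{xz}[M]$.

The group pair is a *group frame* if the following hold for all $x,y,z$.

- **(F1)** $\varphi_{xx}$ is the identity automorphism of $G_x/\{1\}$.
- **(F2)** $\varphi_{yx}=\varphi_{xy}^{-1}$.
- **(F3)** $\varphi_{xy}[H_{xy}H_{xz}]=K_{xy}H_{yz}$; equivalently, $M=H_{xy}H_{xz}$.
- **(F4)** $\hat\varphi_{xy}\mid\hat\varphi_{yz}=\hat\varphi_{xz}$.

**Theorem 1 (Group Frame Theorem; Givant [1, Theorem 4.2]).** *For a group frame, $A$ is a complete, atomic, measurable set relation algebra with base $U$ and unit $E$. Its atoms are the relations $R_{xy,f}$, its subidentity atoms are the relations $R_{xx,1}$, and the measure of $R_{xx,1}$ is $|G_x|$.*

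### Previous proofs

The theorem was announced by Givant and Andréka [2] and proved by Givant [1]. His proof expands each atom as a union of rectangles, refines the coset systems in the middle group, and calculates the composition of two arbitrary atoms. The proof of his Composition Theorem has 33 numbered formulas, and its sufficiency direction ends after the 26th. The later papers [3, 5] quote the result from [1].

The shortest earlier argument I know is due to Hirasaka, Kim and Ponomarenko [6, Lemmas 4.4 and 4.5]. They treat finitely many finite groups, call the data a *system of linked quotients*, and show that it gives a coherent configuration. They too calculate products. They express the product of two distinguished atoms as an explicit union, proving one inclusion by a chain of coset identities and the other by applying the first to a permuted triple. The remaining atoms are translates of the distinguished ones and must be handled afterwards.

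### What is new

The contribution is the proof in Section 2. It characterizes all members of $A$ by one invariance condition. Closure under composition then follows in one line from a single inclusion, which is read directly from (F4). The proof needs no product formula, reverse inclusion, permuted triple, or passage from special atoms to general ones. It uses only elementary facts about cosets and quotient groups.

Section 3 is not needed for Theorem 1. It recovers the finer information in Givant's Identity, Converse, Composition and Image Theorems, with one strengthening. For any group pair and fixed $x,y,z$, if one product $R_{xy,f}\mid R_{yz,g}$ lies in $A$, then all do; the same holds for converses. In [1, Corollaries 4.6 and 4.7] this is proved assuming $\mathrm{id}_U\in A$.

Several ingredients are known.

- Viewing a quotient isomorphism as a subgroup of a direct product goes back to Goursat [7]. Formula (2) below is an easy case of the known rule for composing such subgroups; see [8, §2.2].
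- The three properties of the relations $L_{xy}$ that we use are the *scaffold* conditions of Givant and Andréka [2]. In [4, Theorem 7.3] they obtain a frame from a scaffold in a given measurable relation algebra. Here those conditions serve to prove that $A$ is a relation algebra in the first place.
- Step 3 is a local version of the classical observation that the relations invariant under a permutation group form a relation algebra.

## 2. Proof of Theorem 1

For $a\in G_x$ and $b\in G_y$, write
$$a\sim b\quad\text{if}\quad b\in\varphi_{xy}(aH_{xy}).$$
This is unambiguous because the groups are disjoint. (The relation $\sim$ need not be transitive.) Let $L_{xy}=R_{xy,1}$ be the set of these pairs $(a,b)$. Since $\varphi_{xy}$ is an isomorphism, $L_{xy}$ is a subgroup of $G_x\times G_y$ that projects onto both factors.

**Step 1: $A$ consists of the invariant relations.** We have $(u,v)\in R_{xy,f}$ if and only if $uf\sim v$. Hence $R_{xy,f}$ is the right coset $L_{xy}\cdot(f^{-1},1)$. Every $(u,v)\in G_x\times G_y$ satisfies $uf\sim v$ for some $f$, so all right cosets of $L_{xy}$ occur.

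The distinct relations $R_{xy,f}$ therefore partition $E$, and $A$ is a complete atomic Boolean algebra with these atoms. A subset of a group is a union of right cosets of a subgroup exactly when it is stable under left multiplication by that subgroup. So a relation $R\subseteq E$ belongs to $A$ if and only if
$$u\,R\,v\ \text{ and }\ a\sim b\quad\Longrightarrow\quad (au)\,R\,(bv) \tag{1}$$
for all $x,y$, all $a,u\in G_x$ and all $b,v\in G_y$.

**Step 2: interpolation.** *Given $x,y,z$ and $a\in G_x$, $c\in G_z$ with $a\sim c$, there is $b\in G_y$ with $a\sim b\sim c$.*

Let $B=\varphi_{xy}(aH_{xy})$, a coset of $K_{xy}$. Then $\hat\varphi_{xy}(aM)$ is the coset of $P=K_{xy}H_{yz}$ containing $B$, namely $BH_{yz}$. Thus
$$\hat\varphi_{yz}(\hat\varphi_{xy}(aM))=\bigcup_{b\in B}\varphi_{yz}(bH_{yz})=\{w\in G_z:\ a\sim b\sim w\text{ for some }b\in G_y\}. \tag{2}$$
By (F3), $\hat\varphi_{xz}$ is defined. By (F4), the set (2) equals $\hat\varphi_{xz}(aM)$, which contains $c$.

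**Step 3: closure.** By (F1), $L_{xx}=\mathrm{id}_{G_x}$, so $\mathrm{id}_U=\bigcup_xL_{xx}\in A$. By (F2), $\sim$ is symmetric, so (1) passes from $R$ to $R^\smile$.

Let $R,S\in A$. Suppose $u\,R\,v\,S\,w$ and $a\sim c$, where $a,u\in G_x$, $v\in G_y$ and $c,w\in G_z$. Choose $b\in G_y$ with $a\sim b\sim c$. Then (1) gives
$$(au)\ R\ (bv)\ S\ (cw).$$
So $R\mid S$ satisfies (1) and belongs to $A$.

**Step 4: measure.** Since $\mathrm{id}_U$ is the union of the atoms $L_{xx}$, these are exactly the subidentity atoms. The square $L_{xx}\mid E\mid L_{xx}=G_x\times G_x$ is the union of the atoms
$$R_{xx,f}=\{(u,uf):u\in G_x\}\qquad(f\in G_x).$$
These are distinct functions with domain $G_x$, so no union of two or more of them is a function. Hence $L_{xx}$ is measurable, with measure $|G_x|$. ∎

## 3. Necessity and the formulas for atoms

We now take an arbitrary group pair, so $\sim$ need not be symmetric. Step 1 and formula (2) used no frame condition and remain valid. The rest of Step 2 used only $H_{xz}\subseteq M$ and (F4), for the one triple concerned.

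**Theorem 2.** *Fix $x,y,z$ and elements $f\in G_x$, $g\in G_y$. Choose $f'\in G_y$ with $f\sim f'$.*

**(a)** *The following are equivalent: $\mathrm{id}_{G_x}\in A$; $L_{xx}=\mathrm{id}_{G_x}$; (F1) holds for $x$.*

**(b)** *$R_{xy,f}^\smile\in A$ if and only if $L_{yx}\subseteq L_{xy}^\smile$. Moreover, $R_{xy,f}^\smile$ is an atom of $A$ if and only if (F2) holds for $x,y$, and then it equals $R_{yx,(f')^{-1}}$.*

**(c)** *The following are equivalent:*

- (i) *$R_{xy,f}\mid R_{yz,g}\in A$;*
- (ii) *$L_{xz}\subseteq L_{xy}\mid L_{yz}$;*
- (iii) *$H_{xz}\subseteq M$, and (F4) holds for $x,y,z$.*

*When they hold,*
$$R_{xy,f}\mid R_{yz,g}=\bigcup\bigl\{R_{xz,t}:\ tH_{xz}\subseteq\varphi_{xy}^{-1}[f'K_{xy}\,gH_{yz}]\bigr\}. \tag{3}$$

*Proof.* We use the following observation about subgroups $L,T$ of a group.

> $(*)$ A right coset $Tp$ is a union of right cosets of $L$ if and only if $L\subseteq T$. It is a single right coset of $L$ if and only if $L=T$.

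Indeed, the right coset of $L$ containing $p$ is $Lp$, which gives necessity in both statements. Sufficiency is clear.

(a) The relation $\mathrm{id}_{G_x}$ is a subgroup of $G_x\times G_x$. By $(*)$ it belongs to $A$ exactly when it contains $L_{xx}$. Since $L_{xx}$ projects onto $G_x$, this inclusion forces equality. Equality says that $\varphi_{xx}(aH_{xx})=\{a\}$ for all $a$, which is (F1).

(b) The relation $R_{xy,f}^\smile$ is a right coset of the subgroup $L_{xy}^\smile$ of $G_y\times G_x$. By $(*)$ it belongs to $A$ exactly when $L_{yx}\subseteq L_{xy}^\smile$, and is an atom exactly when $L_{yx}=L_{xy}^\smile$.

This last equality is equivalent to (F2). Indeed, $L_{xy}^\smile$ is the subgroup associated with $\varphi_{xy}^{-1}$, and a quotient isomorphism is determined by its subgroup:
$$H_{xy}=\{a:(a,1)\in L_{xy}\},\qquad \varphi_{xy}(aH_{xy})=\{b:(a,b)\in L_{xy}\}.$$
Under (F2), the formula for the converse follows from
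$$uf\sim v\iff u\sim v(f')^{-1}\iff v(f')^{-1}\sim u.$$

(c) Put $T=L_{xy}\mid L_{yz}$. Chains $a\sim b\sim c$ can be multiplied and inverted term by term, so $T$ is a subgroup of $G_x\times G_z$. Choose $d\in G_x$ with $d\sim g$, and put $s=fd$. The condition $uf\sim v$ is equivalent to $us\sim vg$. Therefore
$$R_{xy,f}\mid R_{yz,g}=\{(u,w):us\sim vg\sim w\text{ for some }v\in G_y\}=T\cdot(s^{-1},1). \tag{4}$$
By $(*)$, (i) and (ii) are equivalent. Step 2 shows that (iii) implies (ii).

Let $\psi$ be the isomorphism $\hat\varphi_{xy}\mid\hat\varphi_{yz}$. Formula (2) says that $(a,c)\in T$ if and only if $c\in\psi(aM)$. In particular,
$$M=\{a:(a,1)\in T\},\qquad N=\{c:(1,c)\in T\}. \tag{5}$$
Assume (ii). Then $H_{xz}\subseteq M$ by (5), and $\hat\varphi_{xz}(X)\subseteq\psi(X)$ for every $X\in G_x/M$. As $X$ varies, the left sides cover $G_z$ and the right sides are pairwise disjoint. So all these inclusions are equalities, which proves (iii).

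Finally, suppose the product (4) lies in $A$. It contains the atom $R_{xz,t}$ exactly when it contains the point $(t^{-1},1)$ of that atom. By (4) and (5), this means $t^{-1}s\in M$, or equivalently $tH_{xz}\subseteq sM$. Since $s\sim f'g$, we have
$$\varphi_{xy}[sM]=f'gP=f'K_{xy}\,gH_{yz}.$$
This proves (3). ∎

The criteria in (b) and (c) do not involve $f$ or $g$. Thus [1, Corollaries 4.6 and 4.7] hold for every group pair. In particular, the additional hypothesis said to be needed in the remark after the Composition Theorem in [1] can be dropped.

**Corollary 3.** *If $A$ is closed under converse and composition, then (F2), (F3) and (F4) hold, and*
$$\varphi_{yz}[K_{xy}H_{yz}]=K_{xz}K_{yz}=\varphi_{xz}[H_{xy}H_{xz}]. \tag{6}$$
*Moreover, $A$ is a set relation algebra with base $U$ if and only if the group pair is a frame.*

*Proof.* Theorem 2(b), applied to $(x,y)$ and $(y,x)$, gives $L_{yx}=L_{xy}^\smile$. So $\sim$ is symmetric and (F2) holds. Theorem 2(c) gives interpolation, (F4) and $H_{xy}H_{xz}\subseteq M$ for every triple.

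For the reverse inclusion, let $a\in M$, and let $1_z$ be the identity of $G_z$. By (5), $a\sim b\sim 1_z$ for some $b\in G_y$. Interpolation gives $h\in G_x$ with $b\sim h\sim 1_z$, so $h\in H_{xz}$. Since $a\sim b$ and $h\sim b$, we have $a\in H_{xy}h$. This proves (F3).

By (5) and symmetry, $N$ is the subgroup that plays the role of $M$ for the triple $z,y,x$. Hence $N=H_{zy}H_{zx}=K_{xz}K_{yz}$. Also $\varphi_{xz}[M]=N$ by (F4). This proves (6).

If in addition $\mathrm{id}_U\in A$, then $\mathrm{id}_{G_x}=\mathrm{id}_U\cap(G_x\times G_x)\in A$, and Theorem 2(a) gives (F1). The other direction of the last assertion is Theorem 1. ∎

Converse and composition distribute over unions. Theorem 2 and Corollary 3 therefore yield Givant's Identity, Converse, Composition and Image Theorems [1, Theorems 3.4, 3.8, 3.10 and 3.13].

Step 3 also gives the constancy of intersection numbers proved for finite systems in [6, Lemma 4.5], with no finiteness assumption.

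**Corollary 4.** *For a group frame, $R,S\in A$ and $(u,w)\in E$, the cardinality of $\{v:u\,R\,v\,S\,w\}$ depends only on $R$, $S$ and the atom containing $(u,w)$.*

*Proof.* Let $(u,w)\in G_x\times G_z$. Any pair in the same atom has the form $(au,cw)$ with $a\sim c$. For each $y$ in the class of $x$, choose $b_y\in G_y$ with $a\sim b_y\sim c$. By (1), the map given on $G_y$ by $v\mapsto b_yv$ sends the set for $(u,w)$ into the set for $(au,cw)$. Its inverse sends the second set into the first, because $a^{-1}\sim b_y^{-1}\sim c^{-1}$. ∎
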